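\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,enumerate,cite}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pj}{\mathsf{P}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\DSBS}{\mathsf{DSBS}}
\newcommand{\kNC}{\kappa_{\mathrm{NC}}}
\newcommand{\kZR}{\kappa_{\mathrm{ZR}}}
\newcommand{\ksp}{\kappa_{\mathrm{sp}}}
\newcommand{\Ropt}{R_{\mathrm{opt}}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\theoremstyle{definition}
\newtheorem{exmp}{Example}
\newtheorem{remark}{Remark}

\title{Coordination Through Correlated Sources:\\ A Spectral Formula for the Simulation Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
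\begin{document}
\maketitle

\begin{abstract}
Two processors observe the components of an i.i.d.\ source $p$ and want to output as many i.i.d.\ samples of a target $q$ as possible. Without communication, the best number of output samples per source sample is the simulation capacity. It was found by G\'acs and K\"orner when the target is a common bit and by Wyner when the source is a common bit, and is open in general. We prove an upper bound that counts the canonical correlations of $p$ and $q$ exceeding the square of the maximal correlation of $p$. The bound holds for all finite sources, even when a coordinator who sees both source sequences broadcasts a message of sublinear length. We then attain the bound, without communication, for a large class of weakly dependent pairs. In particular, for all alphabet sizes there is a nonempty open set of pairs on which the capacity is exactly $(\rank p-1)/(\rank q-1)$. For doubly symmetric binary sources with correlations $\rho$ and $\sigma$, the capacity is exactly one whenever $\rho^2<\sigma\le\rho$, and the threshold $\rho^2$ is asymptotically sharp. In these cases we thereby determine when the optimal broadcast rate vanishes in the correlated shared randomness model of Kurri, Prabhakaran and Sarwate. The converse rests on a form of the Hoeffding decomposition that survives sublinear communication.
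\end{abstract}

\section{Introduction}
In strong coordination~\cite{CPC}, separated users must produce outputs whose joint law is close to that of i.i.d.\ samples from a target distribution. Kurri, Prabhakaran and Sarwate~\cite{KPS} studied this task with an \emph{omniscient coordinator}, who sees the shared randomness of all the processors and broadcasts one message to them. They found the optimal broadcast rate when the processors hold independent sources, and also when the sources are correlated but the outputs must be equal. They left open the case of correlated sources and general dependent outputs. The first question in that case is when the optimal rate is zero. Equivalently, how many samples of a target $q_{XY}$ is one sample of a source $p_{ST}$ worth?

With no message at all, this number is the \emph{simulation capacity} of Kamath and Anantharam~\cite{KA}. G\'acs and K\"orner~\cite{GK} determined it when $X=Y$ is a uniform bit, and Wyner~\cite{Wyner} when $S=T$ is a uniform bit. Its characterization in general is posed as an open problem in~\cite{KA}. Much of the literature concerns the relaxation in which one target sample is produced from unlimited source samples. Necessary conditions for this come from maximal correlation~\cite{Wit}, singular values~\cite{KU} and hypercontractivity~\cite{KA}, and the number of samples needed for a given accuracy is bounded in~\cite{GKS,DMN,Wang}. See~\cite{STW} for a survey. Upper bounds on the capacity itself come from additive measures such as mutual information, Wyner's common information and Yu's information-correlation function~\cite{Yu}. Berg et al.~\cite{BSKW} gave a hybrid scheme for sources with a common part. Spectral criteria and rate bounds under an additional security requirement were obtained by Agarwal et al.~\cite{SNIR} and Khorasgani et al.~\cite{KMN}. We know of no earlier determination of a positive simulation capacity on an open set of pairs $(p,q)$.

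Our answer is stated in terms of canonical correlations, the singular values of the conditional expectation operator on zero-mean functions. Let $N_p(\tau)$ be the number of canonical correlations of $p$ that are at least $\tau$. Let $\rho$ and $\sigma$ be the largest canonical correlations, that is, the maximal correlations, of $p$ and $q$. Define
\begin{equation}\label{eq:ksp}
\ksp(p,q):=\min_{\rho^2<\tau\le\sigma}\frac{N_p(\tau)}{N_q(\tau)},
\end{equation}
with $\ksp=\infty$ if $\sigma\le\rho^2$. We show that $\ksp$ is always an upper bound, even with a zero-rate coordinator, and that it is often the exact capacity.

For exact simulation with no message, the bound is easy. The source $p^{\otimes n}$ has $nN_p(\tau)$ canonical correlations of size at least $\tau>\rho^2$, and local processing cannot increase this count, by the inequality of Kang and Ulukus~\cite{KU}. A message destroys this argument. Just $2\log_2 n$ common bits create $n^2-1$ canonical correlations equal to one. Conditioning on the message does not remove them, since a coordinator who broadcasts an XOR, as in~\cite{KPS}, gives the processors common bits that are independent of the message. We deal with this by conditioning on all side information of entropy $o(n)$ at once.

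Achievability meets a different obstacle. The matrix $q^{\otimes m}$ may have exponentially larger rank than $p^{\otimes n}$ at rates below $\ksp$, and then no exact scheme exists at any block length. Our scheme matches the large canonical correlations exactly within short blocks. It draws the small ones from an auxiliary source, which is generated approximately and replenished as the scheme runs.

Our contributions are the following.
\begin{itemize}
\item We prove a data processing inequality for the counts $N_p(\tau)$ that needs the Markov conditions only up to $o(n)$ (Theorem~\ref{thm:converse}). Hence the coordinator needs a positive rate at every sampling rate above $\ksp$.
\item We obtain exact capacities for sources of arbitrary strength, including binary symmetric and erasure sources (Theorem~\ref{thm:strong}).
\item For weakly dependent pairs with separated spectra and $\sigma>\rho^2$, we show that $\ksp$ is asymptotically tight without communication. It is exactly tight if $\sigma$ is also at most a constant times $\rho^{3/2}$ (Theorem~\ref{thm:weak}). On an open set, the capacity is therefore $(\rank p-1)/(\rank q-1)$ (Corollary~\ref{cor:rank}).
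\item We show that $\rho^2$ in \eqref{eq:ksp} cannot be replaced by $(1-\eta)\rho^2$ for any $\eta>0$ (Theorem~\ref{thm:sharp}).
\end{itemize}

Section~\ref{sec:def} defines the problem. Section~\ref{sec:converse} contains the converse, and Section~\ref{sec:weak} the matching schemes. Two lemmas are proved in the appendices.

\section{Problem Definition}\label{sec:def}
\emph{Notation:} Logarithms are natural unless a base is shown, and $|\cdot|$ is the Euclidean norm. The operator, Hilbert--Schmidt and nuclear norms of a matrix are $\|\cdot\|_{\mathrm{op}}$, $\|\cdot\|_{\HS}$ and $\|\cdot\|_*$. We write $\DSBS(\rho)$ for a pair of uniform signs with \emph{correlation} $\rho$.

The source $p=p_{ST}$ and the target $q=q_{XY}$ have finite alphabets and positive marginals, and neither is a product distribution. Their singular value decompositions are
\begin{align*}
p(s,t)&=p(s)p(t)\Big(1+\sum_{i=1}^{\rank p-1}\rho_i\phi_i(s)\psi_i(t)\Big),&
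q(x,y)&=q(x)q(y)\Big(1+\sum_{j=1}^{\rank q-1}\sigma_jf_j(x)g_j(y)\Big).
\end{align*}
Here $\rank p$ is the rank of the matrix $[p(s,t)]$, and each of the four families of functions has mean zero and is orthonormal under the corresponding marginal. The positive numbers $\rho=\rho_1\ge\rho_2\ge\cdots$ and $\sigma=\sigma_1\ge\sigma_2\ge\cdots$ are the \emph{canonical correlations}.

\begin{defn}
In an $(n,m,R)$ simulation code, the coordinator observes $(S^n,T^n)\sim p^{\otimes n}$ and broadcasts a message $M$ taking at most $e^{nR}$ values. The first processor generates $X^m$ from $(S^n,M)$, and the second generates $Y^m$ from $(T^n,M)$. All three may use unlimited private randomness.
\end{defn}

\begin{defn}
A pair $(\kappa,R)$ is achievable if there are $(n,m,R)$ simulation codes with $m=\lfloor\kappa n\rfloor$ and $\|p_{X^mY^m}-q^{\otimes m}\|_1\to0$. Let $\Ropt(\kappa)$ be the infimum of such $R$. The no-communication and zero-rate capacities are
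\[
\kNC:=\sup\{\kappa:(\kappa,0)\text{ is achievable}\},\qquad \kZR:=\sup\{\kappa:\Ropt(\kappa)=0\}.
\]
\end{defn}

The case $\kappa=1$ is the two-processor correlated shared randomness model of~\cite[Section~V]{KPS}. When $R=0$ the message is constant, so $\kNC$ is the simulation capacity. Clearly $\kNC\le\kZR$. The capacities with $o(n)$ common random bits or $o(n)$ bits of interaction lie between the two, because the coordinator can sample and broadcast the common bits and the transcript.

\section{Zero-Rate Coordinator: A Spectral Converse}\label{sec:converse}
\subsection{Results}

\begin{thm}\label{thm:converse}
Let $\kappa>0$ and $m=\lfloor\kappa n\rfloor$. Suppose that for each $n$ the pairs $(S^n,T^n)\sim p^{\otimes n}$ and $(X^m,Y^m)\sim q^{\otimes m}$ are jointly distributed so that
\begin{equation}\label{eq:markov}
I(X^m;T^n|S^n)+I(X^m;Y^m|T^n)=o(n).
\end{equation}
Then $\kappa N_q(\tau)\le N_p(\tau)$ for every $\tau>\rho^2$. Consequently $\kNC\le\kZR\le\ksp$.
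\end{thm}

The bound is tight whenever a letter-by-letter scheme preserves the limiting count.

\begin{thm}\label{thm:strong}
\begin{enumerate}[(a)]
\item Suppose that $S$ or $T$ is binary, that $\sigma>\rho^2$, and that $q$ arises from $p$ through a Markov chain $X-S-T-Y$. Then $\kNC=\kZR=1$.
\item Suppose that $p=\bigotimes_i\DSBS(\alpha_i)$ and $q=\bigotimes_j\DSBS(\beta_j)$, with all $\alpha_i>0$ and all $\beta_j>\rho^2$. Then $\kNC=\kZR=\ksp$.
\end{enumerate}
\end{thm}

\begin{exmp}\label{ex:dsbs}
From $\DSBS(\rho)$ to $\DSBS(\sigma)$, both capacities equal one for $\rho^2<\sigma\le\rho$. Settling for a much weaker correlation thus brings no gain in rate. For small $\rho$, the bounds given by mutual information and by Wyner's common information are about $(\rho/\sigma)^2$ and $\rho/\sigma$, and both are unbounded on this range. Similarly, a uniform bit seen by the second processor with probability $\alpha$, and erased otherwise, has maximal correlation $\sqrt\alpha$. It converts to the same source with parameter $\beta$ at rate exactly one for $\alpha^2<\beta\le\alpha$.
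\end{exmp}

\begin{remark}
With more than two processors, Theorem~\ref{thm:converse} applies to any two disjoint groups of them.
\end{remark}

The proof imitates the Hoeffding--Efron--Stein decomposition~\cite{ES}. We split the first processor's output into a part that is linear in single-letter functions of $S^n$ and a remainder. The coefficients of the linear part may depend on any side information of entropy $o(n)$. The main work is to show that the remainder has correlation at most $\rho^2$ with anything the second processor can compute. A dimension count then finishes the proof.

\subsection{Proofs}
\subsubsection{Conditioning up to a hint}
Fix a nonprincipal ultrafilter on $\mathbb N$. In this subsection and in Appendix~\ref{app:first}, limits and $o(\cdot)$ in $n$ are taken along it, so every bounded sequence has a limit. We use the following \emph{diagonal principle}. If $a_{j,n}\in\mathbb R^2$ and $\lim_na_{j,n}\to a$ as $j\to\infty$, then $\lim_na_{j(n),n}=a$ for some $j(n)$. Indeed, let $j(n)$ minimize $|a_{j,n}-a|$ over $j\le n$.

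Random variables are finite-valued unless stated otherwise, and carry a suppressed index $n$. We may enlarge the probability space at any time. Write $\bS=S^n$ and $\bT=T^n$.

A \emph{hint} is a random variable $W$ with $H(W)=o(n)$. A \emph{vector} is a random element $F$ of a Euclidean space, whose dimension may depend on $n$, with $|F|\le C\sqrt n$ for some constant $C$. Put
\[
\langle F,G\rangle:=\lim_n\frac1n\E[F\cdot G],\qquad \|F\|^2:=\langle F,F\rangle.
\]
After identifying vectors at distance zero and completing, we obtain a Hilbert space. For a random variable $A$, let $\Hs_A$ be the closure of the vectors that are functions of $(A,W)$ for some hint $W$. It is a subspace, because a pair of hints is a hint. Let $\Pj_A$ be the orthogonal projection onto $\Hs_A$, written $\Pj_\emptyset$ when $A$ is constant. Since conditional expectation minimizes mean square error,
\begin{equation}\label{eq:sup}
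\|\Pj_AF\|=\sup_W\big\|\E[F|A,W]\big\|,\qquad
\big\|\Pj_AF-\E[F|A,W]\big\|^2=\|\Pj_AF\|^2-\big\|\E[F|A,W]\big\|^2 .
\end{equation}
A \emph{hinted matrix} is a random matrix $B$ that is a hint and has uniformly bounded operator norm. Both $B$ and $B^{\mathsf T}$ preserve membership in $\Hs_A$, so $B$ commutes with $\Pj_A$.

The first lemma turns approximate conditional independence into exact orthogonality. It is a variant of the pinning method~\cite{Mon,RT,Eldan}.

\begin{lemma}\label{lem:commute}
\begin{enumerate}[(a)]
\item The supremum in \eqref{eq:sup} may be restricted to hints that are functions of $F$. Hence $\|\Pj_AF\|$ depends only on the law of $(F,A)$, and enlarging the space does not change $\Pj_AF$.
\item If $I(F;B|A)=o(n)$, then $\Pj_{A,B}F=\Pj_AF$.
\item If $I(B;B'|A)=o(n)$, then $\Pj_{A,B'}\Pj_{A,B}=\Pj_A$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
We claim that if $I:=I(F;B|A)=o(n)$, then some hint $V$ that is a function of $F$ satisfies
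\begin{equation}\label{eq:pin}
\big\|\E[F|A,B,V]-\E[F|A,V]\big\|=0 .
\end{equation}
Let $x=F/(C\sqrt n)$, so that $|x|\le1$. For a standard Gaussian vector $g$, put $h_g(x)=e^{(|x|^2-1)/2}\sin(g\cdot x)\in[-1,1]$. Gaussian integration by parts gives $\E_g[g\,h_g(x)]=e^{-1/2}x$.

Draw independent seeds $(g_\ell,\theta_\ell)$, with $\theta_\ell$ uniform on $[-1,1]$, and let $V_\ell=\operatorname{sign}(h_{g_\ell}(x)-\theta_\ell)$. Given $x$ and $g_\ell$, this bit has mean $h_{g_\ell}(x)$. Let $A_\ell$ consist of $A$ and the first $\ell-1$ bits and seeds. Pinsker's inequality, followed by Bessel's inequality in $g_\ell$, gives
\[
I(V_\ell;B|A_\ell,g_\ell,\theta_\ell)\ge I(V_\ell;B|A_\ell,g_\ell)\ge\frac1{2e}\,\E\big|\E[x|A_\ell,B]-\E[x|A_\ell]\big|^2 .
\]
By the chain rule, the left sides sum over $\ell$ to at most $I$. Take $L=\lceil\sqrt{n(1+I)}\rceil$, so that $L=o(n)$ and $I/L=o(1)$. For some $\ell\le L$ and some fixed values of the seeds, the right side is at most $I/L$. Then $V=(V_1,\dots,V_{\ell-1})$ satisfies \eqref{eq:pin}.

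For any hint $W$, the claim also applies with $(B,W)$ in place of $B$. It gives
\[
\|\E[F|A,B,W]\|\le\|\E[F|A,B,W,V]\|=\|\E[F|A,V]\|\le\|\Pj_AF\|.
\]
With $B$ constant this proves (a). It also proves (b), since $\Hs_A\subseteq\Hs_{A,B}$. For (c), a function $F$ of $(A,B,W)$ has $I(F;B'|A)\le I(B;B'|A)+H(W)=o(n)$. Apply (b) and pass to the closure.
\end{IEEEproof}

Marton's inequality~\cite{Marton} states that a law $P$ on $\mathcal Z^n$ can be coupled with a product law $\nu$ at expected Hamming distance at most $\sqrt{nD(P\|\nu)/2}$. We use it in the following conditional form.
\begin{itemize}
\item[(M)] Suppose that each $\nu(\cdot|a)$ is a product law and $\E D(P_{Z^n|A}\|\nu(\cdot|A))=o(n)$. Then we can adjoin $\tilde Z^n$, with law $\nu(\cdot|A)$ given $A$, at expected Hamming distance $o(n)$ from $Z^n$. The list of positions and values where the two differ is a hint, so $\Hs_{Z^n}=\Hs_{\tilde Z^n}$.
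\end{itemize}

Extend the $\phi_i$ to an orthonormal basis $\phi_1,\dots,\phi_d$ of the zero-mean functions of $S$. Set $\rho_i=0$ and $\psi_i=0$ for $i\ge\rank p$. Let $\Phi_i=(\phi_i(S_l))_{l\le n}$ and $\Psi_i=(\psi_i(T_l))_{l\le n}$, and let $\Phi\in\mathbb R^{nd}$ stack $\Phi_1,\dots,\Phi_d$.

\begin{lemma}\label{lem:linear}
Let $\Theta=(\theta(Z_l))_l$ and $\Theta'=(\theta'(Z_l))_l$, where $(Z_l)$ is an i.i.d.\ sequence of length $O(n)$ and $\theta,\theta'$ are fixed zero-mean vector-valued functions. Then $\Pj_\emptyset\Theta=0$, and every hinted matrix $B$ satisfies
\begin{equation}\label{eq:trace}
\E[\Theta^{\mathsf T}B\Theta']=\E\tr\big(B^{\mathsf T}\,\E[\Theta\Theta'^{\mathsf T}]\big)+o(n).
\end{equation}
Moreover, $\Pj_\bT\Phi_i=\rho_i\Psi_i$ and $\Pj_\bS\Psi_i=\rho_i\Phi_i$.
\end{lemma}
\begin{IEEEproof}
Conditioning on a hint $W$ moves the law of $(Z_l)$ by an average divergence of at most $H(W)$. By (M), $\Theta$ and $\Theta'$ are at distance zero from copies that are jointly independent of $W$. This proves the first two assertions. For the last, apply (M) to $\bS$ with $A=(\bT,W)$ and $\nu=p_{S|T}^{\otimes n}$. It gives $\|\E[\Phi_i|\bT,W]-\rho_i\Psi_i\|=0$ for every hint $W$. The other identity is symmetric.
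\end{IEEEproof}

\subsubsection{Contraction of higher-order vectors}
Call a vector $F$ \emph{higher-order} if $\Pj_\emptyset F=0$ and $\langle F,B\Phi\rangle=0$ for every hinted matrix $B$ on every enlargement of the space. Call $F$ \emph{tame} if $F=A\Xi$, where $A$ is a hinted matrix, $\Xi$ has $O(n)$ coordinates with values in a fixed finite set of reals, and
\begin{equation}\label{eq:subg}
\E e^{\theta\cdot\Xi}\le e^{C|\theta|^2}\quad\text{for all }\theta .
\end{equation}

Fix a channel $\gamma(z|s)$ with a finite output alphabet and strictly positive entries. Using fresh randomness, pass $\bS$ through $\gamma$ to get $Z^n$, and erase each letter independently with probability $1-\delta$. Call the result $\bU_\delta$, and put $\xi(\delta)=\|\Pj_{\bU_\delta}F\|^2$.

\begin{lemma}\label{lem:first}
If $F$ is tame and higher-order, then $\xi(\delta)/\delta\to0$ as $\delta\to0$.
\end{lemma}

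The proof is in Appendix~\ref{app:first}. Lemma~\ref{lem:commute} improves this to a quadratic bound whose constant does not depend on $\gamma$.

\begin{lemma}\label{lem:second}
If $F$ is tame and higher-order and $1/\delta$ is an integer, then $\xi(\delta)\le\delta^2\|F\|^2$.
\end{lemma}
\begin{IEEEproof}
Let $N$ be a multiple of $1/\delta$. Give the $n$ positions independent uniform labels in $[1:N]$. For $J\subseteq[1:N]$, let $A_J$ consist of all the labels and of the $Z_l$ whose labels lie in $J$. Abbreviate $\Pj_{A_J}$ to $\Pj^J$. By Lemma~\ref{lem:commute}(a) and (b), $\|\Pj^JF\|^2=\xi(|J|/N)$ and $\Pj^\emptyset F=0$.

The $N$ groups of letters are independent given the labels. Hence $\Pj^J\Pj^{J'}=\Pj^{J\cap J'}$ by Lemma~\ref{lem:commute}(c). By M\"obius inversion, the operators $\mathsf Q^I=\sum_{J\subseteq I}(-1)^{|I\setminus J|}\Pj^J$ are mutually orthogonal projections, and $\Pj^J=\sum_{I\subseteq J}\mathsf Q^I$. A uniformly random $J$ of size $\delta N$ contains $I$ with probability at most $\delta^{|I|}$. Therefore
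\[
\xi(\delta)\le\delta\sum_{|I|=1}\|\mathsf Q^IF\|^2+\delta^2\|F\|^2=\delta N\xi(1/N)+\delta^2\|F\|^2 .
\]
Let $N\to\infty$ and use Lemma~\ref{lem:first}.
\end{IEEEproof}

We now pass from erasures to the actual source. A direct comparison loses a constant factor. We remove the loss by running the chain $S-T-S-\cdots$ for $k$ rounds and taking $k$th roots.

\begin{lemma}\label{lem:contract}
If $F$ is tame and higher-order and $I(F;\bT|\bS)=o(n)$, then $\|\Pj_\bT F\|\le\rho^2\|F\|$.
\end{lemma}
\begin{IEEEproof}
We may assume that $\rho<1$ and $\|F\|=1$. Let $c=\max_s\sum_i|\phi_i(s)|$. Fix a large $k$, and choose $\delta$ with $1/\delta$ an integer and $4c^2\rho^{2k}\le\delta\le8c^2\rho^{2k}$. For $z\in\{-1,1\}^d$, let
\[
\gamma(z|s)=2^{-d}\Big(1+\delta^{-1/2}\sum_iz_i\rho_i^k\phi_i(s)\Big)\ge2^{-d-1}.
\]
Let $U$ be the output of $\gamma$ on $S$, erased with probability $1-\delta$. Let $S'$ be a conditionally independent copy of $S$ given $U$, and let $\nu$ be the law of $(S,U,S')$. Averaging over $U$ gives
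\[
\nu(s,s')=p(s)p(s')\Big(1+\sum_i\rho_i^{2k}\phi_i(s)\phi_i(s')\Big).
\]
This is also the law of the two ends of the single-letter Markov chain $S-T-S-\cdots-T-S$ with $k$ rounds.

Fix $\epsilon>0$. By \eqref{eq:sup}, there is a hint $W$ such that $\bar F:=\E[F|\bS,W]$ is within $\epsilon$ of $\Pj_\bS F$, and $\E[F|\bT,W]$ is within $\epsilon$ of $\Pj_\bT F$. Lemma~\ref{lem:commute}(b) gives $\Pj_{\bS,\bT}F=\Pj_\bS F$, so
\[
\|\E[F|\bS,\bT,W]-\bar F\|^2\le\|\Pj_\bS F\|^2-\|\bar F\|^2\le\epsilon^2 .
\]
It also gives $\Pj_{\bS,\bU_\delta}F=\Pj_\bS F$, and hence $\Pj_{\bU_\delta}\Pj_\bS F=\Pj_{\bU_\delta}F$. Together with Lemma~\ref{lem:second}, these facts yield
\begin{equation}\label{eq:barF}
\|\E[\bar F|\bT,W]\|\ge\|\Pj_\bT F\|-2\epsilon,\qquad\|\Pj_{\bU_\delta}\bar F\|\le\delta+\epsilon .
\end{equation}

On a new space, draw $W$ and then, given $W$, a Markov chain $\bS_0-\bT_1-\bS_1-\cdots-\bT_k-\bS_k$ in which each adjacent pair has the law of $(\bS,\bT)$ given $W$. Let $F_j=\bar F(\bS_j,W)$. The operator $\mathsf K:G\mapsto\E[\E[G|\bT,W]\,|\,\bS,W]$ on functions of $(\bS,W)$ is positive semidefinite. Jensen's inequality for its spectral measure, with $\|\bar F\|\le1$, gives
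\begin{equation}\label{eq:jensen}
\langle F_0,F_k\rangle=\langle\bar F,\mathsf K^k\bar F\rangle\ge\langle\bar F,\mathsf K\bar F\rangle^k=\|\E[\bar F|\bT,W]\|^{2k}.
\end{equation}

Given $W$, the average divergence of this chain from $n$ copies of the single-letter chain is
\[
I(\bS;W)+kI(\bT;W|\bS)+kI(\bS;W|\bT)=o(n).
\]
Generate $\bU$ from $(\bS_0,\bS_k)$ letter by letter using $\nu(u|s,s')$. Then $\E D(P_{\bS_0\bU\bS_k|W}\|\nu^{\otimes n})=o(n)$. This has two consequences.

First, $I(\bS_0;\bS_k|\bU)=o(n)$, because $S-U-S'$ is a Markov chain under $\nu$. By Lemma~\ref{lem:commute}(c), $\langle F_0,F_k\rangle=\langle\Pj_\bU F_0,\Pj_\bU F_k\rangle$.

Second, for $j\in\{0,k\}$, the law of $\bU$ given $(\bS_j,W)$ has average divergence $o(n)$ from $\nu_{U|S}^{\otimes n}(\cdot|\bS_j)$. By (M), there is $\tilde\bU$ with exactly this conditional law and with $\Hs_{\tilde\bU}=\Hs_\bU$. The pair $(F_j,\tilde\bU)$ has the law of $(\bar F,\bU_\delta)$. By Lemma~\ref{lem:commute}(a) and \eqref{eq:barF}, $\|\Pj_\bU F_j\|\le\delta+\epsilon$.

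Thus $\langle F_0,F_k\rangle\le(\delta+\epsilon)^2$. Combine this with \eqref{eq:barF} and \eqref{eq:jensen}, and let $\epsilon\to0$. We obtain $\|\Pj_\bT F\|^k\le\delta\le8c^2\rho^{2k}$. Now let $k\to\infty$.
\end{IEEEproof}

\subsubsection{Counting dimensions}
\begin{IEEEproof}[Proof of Theorem~\ref{thm:converse}]
Fix $\tau\in(\rho^2,\sigma]$, since there is nothing to prove for $\tau>\sigma$. Let $F=(f_j(X_l))$ and $G=(g_j(Y_l))$, indexed by $l\le m$ and $j\le N_q(\tau)$. Both have identity covariance, and $\E[FG^{\mathsf T}]$ is diagonal with diagonal entries at least $\tau$.

\emph{The linear part.} Minimize $\|F-B\Phi\|$ over hinted matrices with $\|B\|_{\mathrm{op}}\le1$, on all enlargements of the space. The diagonal principle, applied to the squared error and to $H(B)/n$, shows that a minimizer $B$ exists. We claim that $F-B\Phi$ is higher-order. Lemma~\ref{lem:linear} gives $\Pj_\emptyset(F-B\Phi)=0$.

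Let $B'$ be any hinted matrix. Put $W=(B,B')$ and $\Gamma=\E[F\Phi^{\mathsf T}|W]$, with singular value decomposition $\Gamma=\sum_js_ja_jb_j^{\mathsf T}$. Let $J=\sum_{s_j>1}a_jb_j^{\mathsf T}$. By \eqref{eq:trace},
\[
\E\sum_{s_j>1}s_j=\E[F^{\mathsf T}J\Phi]\le\tfrac12\E\big[F^{\mathsf T}JJ^{\mathsf T}F+\Phi^{\mathsf T}J^{\mathsf T}J\Phi\big]=\E\rank J+o(n).
\]
Hence $B''=\sum_j\min\{s_j,1\}a_jb_j^{\mathsf T}$ satisfies $\E\|\Gamma-B''\|_*=o(n)$. By \eqref{eq:trace} again, $F-B''\Phi$ is orthogonal to each of $B\Phi$, $B'\Phi$ and $B''\Phi$. So $\|F-B\Phi\|^2=\|F-B''\Phi\|^2+\|B''\Phi-B\Phi\|^2$, and minimality forces the last term to vanish. Thus $\langle F-B\Phi,B'\Phi\rangle=0$, as claimed.

\emph{The count.} Write $B\Phi=\sum_iB_i\Phi_i$ and $r=N_p(\tau)$. Let $Q$ be the orthogonal projection matrix onto the complement of the span of the $rn$ columns of $B_1,\dots,B_r$. It is a hinted matrix, and
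\[
\beta:=\lim_n\frac1n\E\tr Q\ge\kappa N_q(\tau)-N_p(\tau).
\]
It remains to show that $\beta=0$. By \eqref{eq:trace}, $\|QF\|^2=\|QG\|^2=\beta$ and $\langle QF,QG\rangle\ge\tau\beta$.

Write $QF=L+F'$, where $L=\sum_{i>r}QB_i\Phi_i$ and $F'=Q(F-B\Phi)$. The vector $F'$ is higher-order, so it is orthogonal to $L$. It is tame with $\Xi=(F,\Phi)$, because \eqref{eq:subg} follows from Hoeffding's lemma and the Cauchy--Schwarz inequality. Also $I(F';\bT|\bS)=o(n)$ by \eqref{eq:markov}. Lemma~\ref{lem:contract} gives $\|\Pj_\bT F'\|\le\rho^2\|F'\|$.

By Lemma~\ref{lem:linear}, the summands of $L$ are orthogonal and $\Pj_\bS\Pj_\bT L=\sum_{i>r}\rho_i^2QB_i\Phi_i$. Hence $\|\Pj_\bT L\|\le\rho_{r+1}\|L\|$. Since $\Pj_{\bS,\bT}F'=\Pj_\bS F'$,
\[
\langle\Pj_\bT F',\Pj_\bT L\rangle=\langle\Pj_{\bS,\bT}F',\Pj_\bT L\rangle=\langle F',\Pj_\bS\Pj_\bT L\rangle=0 .
\]
Therefore $\|\Pj_\bT QF\|\le\tau'\sqrt\beta$, where $\tau'=\max\{\rho^2,\rho_{r+1}\}<\tau$. Finally, \eqref{eq:markov} and Lemma~\ref{lem:commute}(c) give
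\[
\tau\beta\le\langle QF,QG\rangle=\langle\Pj_\bT QF,QG\rangle\le\tau'\beta .
\]
So $\beta=0$.

\emph{Codes.} If $\Ropt(\kappa)=0$, there are codes with $H(M)=o(n)$ and vanishing error. For their outputs, each term in \eqref{eq:markov} is at most $H(M)$. Couple the outputs with a pair of law exactly $q^{\otimes m}$ that equals them with probability $1-o(1)$. By Fano's inequality, this pair also satisfies \eqref{eq:markov}. Hence $\kappa\le\ksp$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:strong}]
In (a), the letter-by-letter scheme has rate one, and $\ksp\le1$ because $p$ has only one canonical correlation.

In (b), we may assume that $\ksp>0$, so $\sigma\le\rho$. Products of two or more parameters are then at most $\rho^2$. Hence, for $\tau>\rho^2$, $N_p(\tau)$ and $N_q(\tau)$ just count the $\alpha_i$ and the $\beta_j$ that are at least $\tau$. Write $\ksp=b/a$ with integers $a,b$, and sort the binary components of $p^{\otimes a}$ and of $q^{\otimes b}$ by decreasing correlation. Since $bN_q(\tau)\le aN_p(\tau)$, the $i$th target component is no more correlated than the $i$th source component. It is obtained from it by adding local noise.
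\end{IEEEproof}

\begin{remark}
Theorem~\ref{thm:converse} also gives a strong converse. Suppose that $H(M)=o(n)$ and the total variation distance is at most $1-\epsilon$ along a subsequence. Choose an ultrafilter containing the subsequence, and condition the coupling above on agreement. The terms in \eqref{eq:markov} remain $o(n)$, and both pairs have divergence at most $\log(1/\epsilon)$ from their i.i.d.\ laws. Using (M) to restore these laws, we again get $\kappa\le\ksp$. In the same way, (M) extends the converse to Wyner's normalized divergence criterion.
\end{remark}

\section{Weakly Dependent Sources: The Simulation Capacity}\label{sec:weak}
\subsection{Results}

We now allow arbitrary finite alphabets and assume no structural relation between $p$ and $q$. We exclude near ties between their spectra.

\begin{defn}
The pair $(p,q)$ is $\Lambda$-separated if no $\sigma_j$ lies in an interval $(\theta/\Lambda,\theta]$ with $\theta=\rho^2$ or $\theta=\rho_i>\rho^2$.
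\end{defn}

This condition is generic in the limit of weak dependence. If $\rho_i\asymp\epsilon^{a_i}$ and $\sigma_j\asymp\epsilon^{b_j}$, and no $b_j$ equals $2a_1$ or any $a_i$, then the pair is $\Lambda$-separated for all small enough $\epsilon$.

\begin{thm}\label{thm:weak}
Suppose that all marginal probabilities of $p$ and $q$ are at least $\mu>0$, and that $\sigma>\rho^2$.
\begin{enumerate}[(a)]
\item For every $\eta>0$ there is $\Lambda=\Lambda(\mu,\eta)$ such that, if $(p,q)$ is $\Lambda$-separated, then
\[
(1-\eta)\ksp\le\kNC\le\kZR\le\ksp .
\]
\item There is $\Lambda=\Lambda(\mu)$ such that, if $(p,q)$ is $\Lambda$-separated and $\sigma\le\rho^{3/2}/\Lambda$, then
\[
\kNC=\kZR=\ksp .
\]
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:rank}
Let $\rho_{\min}$ be the smallest canonical correlation of $p$. If every canonical correlation of $q$ lies in $\big(\rho^2,\ \min\{\rho^{3/2},\rho_{\min}\}/\Lambda(\mu)\big]$, then
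\[
\kNC=\kZR=\frac{\rank p-1}{\rank q-1}.
\]
For any four alphabet sizes of at least two, this holds on a nonempty open set of pairs $(p,q)$.
\end{cor}

On this set, consider the model of~\cite{KPS}, which asks for one output per source sample. Its optimal broadcast rate is positive if $\rank q>\rank p$, and no message is needed if $\rank q<\rank p$.

\begin{exmp}
Let $S$ be uniform on $k$ symbols, and let $T$ equal $S$ with probability $\rho$ and be a fresh uniform symbol otherwise. Let $q$ be defined in the same way, with $l$ symbols and parameter $\sigma=\rho^c$. For fixed $c\in(3/2,2)$ and all small $\rho$, both capacities are exactly $(k-1)/(l-1)$. For $c\in(1,3/2]$ they tend to this value as $\rho\to0$. In both cases $I(S;T)/I(X;Y)\to\infty$.

For $k=3$ and $l=2$ the value is $2$. Exact simulation requires $2^m\le3^n$ by comparison of ranks, so its rate is at most $\log_23$. The optimal scheme is therefore not letter-by-letter on blocks of any fixed length, in contrast with what Berg et al.~\cite{BSKW} conjectured, under a divergence criterion, for sources without a common part.
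\end{exmp}

The last result shows that, for small $\rho$, the range of $\sigma$ in Example~\ref{ex:dsbs} cannot be extended by any constant factor.

\begin{thm}\label{thm:sharp}
Fix $\eta\in(0,1)$. For all sufficiently small $\rho$, the source $\DSBS(\rho)$ and the target $\DSBS((1-\eta)\rho^2)$ satisfy $\kNC\ge3/2-\eta$.
\end{thm}

\subsection{Proofs}
We use two building blocks, neither of which involves communication. The first reverses the inequality of~\cite{KU} up to a factor that depends on the marginals.

\begin{lemma}\label{lem:embed}
Let $p'$ and $q'$ have all marginal probabilities at least $\mu'$. Suppose that each canonical correlation $\sigma'_j$ of $q'$ is assigned its own canonical correlation $\rho'_j$ of $p'$, counting multiplicities, with $\sigma'_j\le\mu'^2\rho'_j$. Then one sample of $q'$ can be generated exactly from one sample of $p'$.
\end{lemma}
\begin{IEEEproof}
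Index the singular functions according to the assignment. The first processor uses the channel
\[
q'(x)\Big(1+\sum_j\sqrt{\sigma'_j/\rho'_j}\;f'_j(x)\phi'_j(s)\Big),
\]
and the second uses the analogous channel with $g'_j$ and $\psi'_j$. Orthonormality gives $\sum_jf'_j(x)^2\le1/q'(x)$ and $\sum_j\phi'_j(s)^2\le1/p'(s)$. So the sum in parentheses has absolute value at most one, and the channel is valid. Since $\E[\phi'_i\psi'_j]=\rho'_j\mathbf 1\{i=j\}$, the outputs have law $q'$.
\end{IEEEproof}

The second produces many very weak samples from a few stronger ones. It is proved in Appendix~\ref{app:dilute}.

\begin{lemma}\label{lem:dilute}
Let $K\ge1$ be an integer, $0<\rho\le1$ and $0<\omega\le\rho^4/(3000K)$. Then $Kn$ samples of $\DSBS(\omega)$ can be generated from $n$ samples of $\DSBS(\rho)$ with total variation error tending to zero.
\end{lemma}

The canonical correlations of a product source are indexed by \emph{modes}. A mode is a nonempty set of letters with one canonical correlation chosen for each. Its \emph{degree} is the number of letters, and its \emph{value} is the product of the chosen correlations. In particular, $p^{\otimes a}$ has $\binom ak$ \emph{top modes} of degree $k$, which choose $\rho_1$ in each of their letters and have value $\rho^k$. The schemes use the fact that there are many more modes of degree $k+1$ than of degree $k$.

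\begin{IEEEproof}[Proof of Theorem~\ref{thm:weak}]
The upper bounds are Theorem~\ref{thm:converse}. We may assume that $\ksp>0$. Then $\sigma\le\rho$, and separation gives $\sigma\le\rho/\Lambda$.

All alphabets have size at most $1/\mu$, so $\ksp$ is a ratio of two integers of at most that size. Let $a$ be a large multiple of $\lfloor1/\mu\rfloor!$, and let $b=\ksp a$, an integer. Let $K=\lceil2\mu^{-a/\mu}\rceil$, which exceeds the number of modes of either target used below. We choose $a$ first and $\Lambda$ afterwards, both in terms of $\mu$ and $\eta$ only. The marginals of all blocks below are bounded below in terms of $\mu$ and $a$. So for large $\Lambda$, Lemma~\ref{lem:embed} applies to any injective assignment in which each target mode receives a source mode of at least $\Lambda$ times its value.

Call a degree-one mode of $q^{\otimes b}$ \emph{strong} if its value exceeds $\rho^2$, and \emph{weak} otherwise. Weak modes have value at most $\rho^2/\Lambda$. We have $bN_q(\tau)\le aN_p(\tau)$ for all $\tau>\rho^2$. Sorting by value therefore gives an injection $\iota$ from the strong modes to degree-one modes of $p^{\otimes a}$ of no smaller value. By separation, $\iota$ increases values by a factor of at least $\Lambda$.

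\emph{Part (a).} The target is $q^{\otimes b}$. The source consists of $a$ main letters of $p$, $a'=\lceil\eta a/2\rceil$ reserve letters of $p$, and $K$ letters of $w=\DSBS(\rho^5/\Lambda^4)$. Assign a target mode of degree $k$ as follows.
\begin{itemize}
\item If $k\le4$ and its factors are strong and are sent by $\iota$ to distinct letters, assign it the product of their images.
\item If $k\le4$ and its factors are strong but two are sent to the same letter, assign it a top mode of degree $k$ on the reserve letters. There are $O(a^{k-1})$ such modes, each of value at most $\rho^k/\Lambda$.
\item If $k\le4$ and it has a weak factor, assign it a top mode of degree $k+1$ on the reserve letters. There are $O(a^k)$ such modes, each of value at most $\rho^{k+1}/\Lambda$.
\item If $k\ge5$, its value is at most $\rho^5/\Lambda^5$. Assign it one letter of $w$.
\end{itemize}
For each $k\in[2:5]$, we need $O(a^{k-1})$ of the $\binom{a'}k$ top modes on the reserve letters, with implied constants depending only on $\mu$. So the assignment can be made injective when $a$ is large.

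One more letter of $p$ per block gives a sample of $\DSBS(\mu^2\rho)$, by Lemma~\ref{lem:embed}. For large $\Lambda$, Lemma~\ref{lem:dilute}, applied across all the blocks, turns these samples into $K$ letters of $w$ per block with vanishing error. The rate is $b/(a+a'+1)$, which is at least $(1-\eta)\ksp$ for large $a$.

\emph{Part (b).} Here there are no reserve letters, and each block returns the auxiliary sample that it consumes. This sample acts as a catalyst, in the sense familiar from entanglement theory~\cite{JP}. Let $v=\DSBS(\rho^2/\Lambda)$ and $w=\DSBS(\rho^9/\Lambda^5)$. We claim that the conversion
\begin{equation}\label{eq:block}
p^{\otimes a}\otimes w^{\otimes K}\longrightarrow q^{\otimes b}\otimes v
\end{equation}
can be done exactly. Assign the modes of the right side as follows.
\begin{itemize}
\item Strong modes are assigned by $\iota$.
\item Weak modes and the mode of $v$ have value at most $\rho^2/\Lambda$. They receive top modes of degree two.
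\item A mode of degree $k\in[2:5]$ has value at most $\sigma^k\le\rho^{3k/2}/\Lambda^k\le\rho^{k+1}/\Lambda$. It receives a top mode of degree $k+1$.
\item A mode of degree at least six has value at most $\rho^9/\Lambda^6$. It receives one letter of $w$.
\end{itemize}
For each $k\le5$, at most $((b+1)/\mu)^k$ modes compete for $\binom a{k+1}$ top modes. So the assignment can be made injective when $a$ is large, which proves the claim.

Fix an integer $r$. First use $N$ letters of $p$ to generate $v^{\otimes N}$ by Lemma~\ref{lem:embed}. Then run $r$ rounds. Each round converts $v^{\otimes N}$ to $w^{\otimes KN}$ by Lemma~\ref{lem:dilute}, which applies once $\Lambda\ge3000K$. It then performs \eqref{eq:block} on $N$ fresh blocks. This yields $bN$ target samples and an independent $v^{\otimes N}$ for the next round. The errors of the $r$ rounds add, so the total error vanishes as $N\to\infty$. The rate is $rb/(ra+1)$, which tends to $\ksp$ as $r\to\infty$.
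\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:rank}]
The hypotheses of Theorem~\ref{thm:weak}(b) hold. Throughout $(\rho^2,\sigma]$ we have $N_p(\tau)=\rank p-1$, and the largest value of $N_q(\tau)$ there is $\rank q-1$. This gives the formula.

For the last assertion, take $p$ and $q$ of full rank with uniform marginals, and take $\mu$ smaller than all their marginal probabilities. Let all $\rho_i=\epsilon$ and all $\sigma_j=\epsilon^{7/4}$. For small $\epsilon$, these are valid distributions and the hypotheses hold strictly. They persist in a neighbourhood, because singular values are continuous.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:sharp}]
Let $\sigma=(1-\eta)\rho^2$. Choose $a$ with $\binom{3a}2\le\binom{2a}3$ and $3a/(2a+1)\ge3/2-\eta$. A block consists of $2a$ source letters and $2^{3a}$ letters of $\DSBS(\rho^5)$. For small $\rho$, Lemma~\ref{lem:dilute} supplies the latter at the cost of one more source letter per block. Write $(s,w)$ for one processor's view of a block.

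To each $I\subseteq[1:3a]$ not contained in $[1:a]$, assign its own monomial $\chi_I(s,w)$. Use one coordinate of $s$ if $|I|=1$, a product of three coordinates of $s$ if $|I|=2$, and one coordinate of $w$ otherwise. The correlation $\theta_I$ between the two processors' values of $\chi_I$ is $\rho$, $\rho^3$ or $\rho^5$, respectively. In each case $\sigma^{|I|}\le\rho\,\theta_I$. Each processor outputs $x\in\{-1,1\}^{3a}$ with probability
\[
2^{-3a}\Big[\prod_{l=1}^a\big(1+\sqrt{1-\eta}\;x_ls_{2l-1}s_{2l}\big)+\sum_{I\not\subseteq[1:a]}\sqrt{\sigma^{|I|}/\theta_I}\;x_I\chi_I(s,w)\Big],
\]
where $x_I=\prod_{l\in I}x_l$. The product is bounded away from zero and the sum is $O(\sqrt\rho)$, so this is a channel for small $\rho$. The monomials in $(s,w)$ arising from the product have even degree, while the $\chi_I$ have odd degree, so all are distinct. It follows that $\E[X_IY_{I'}]=\sigma^{|I|}\mathbf 1\{I=I'\}$ for all $I,I'$. These are the moments of $\DSBS(\sigma)^{\otimes3a}$, and the rate is $3a/(2a+1)$.
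\end{IEEEproof}

\section{Conclusion}
We showed that the number of canonical correlations above any threshold exceeding $\rho^2$ cannot grow, to first order, under local processing and a sublinear broadcast. In the cases covered by Theorems~\ref{thm:strong} and~\ref{thm:weak}(b), this count determines the simulation capacity, and a zero-rate omniscient coordinator does not help.

The general problem remains open. Our formula says nothing when $\sigma\le\rho^2$, and we do not prove it tight when the spectra nearly tie, except in Theorem~\ref{thm:strong}. For separated pairs with $\sigma>\rho^{3/2}/\Lambda$, we prove only asymptotic tightness. Above $\ksp$ we show that $\Ropt(\kappa)>0$, but the limiting argument gives no explicit lower bound. It would also be interesting to find the corresponding invariants for three or more processors, where tensors take the place of the correlation matrices.

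\appendices
\section{Details Omitted From the Proof of Theorem~\ref{thm:converse}}\label{app:first}
We prove Lemma~\ref{lem:first}. Let $F=A\Xi$. Below, constants $C$ may depend on $F$ and $\gamma$, but not on $n$, $\delta$ or the hint $W$.

\textbf{Two entropy bounds.} If $\Xi$ satisfies \eqref{eq:subg}, $V$ is any random variable, and the matrix $0\preceq Q\preceq I$ is a function of $V$, then
\begin{equation}\label{eq:DV}
\E\big|\E[\Xi|V]\big|^2\le CH(V),\qquad\E[\Xi^{\mathsf T}Q\Xi]\le C\big(\E\tr Q+H(V)\big).
\end{equation}
Both follow from the variational inequality $\E h(V,\Xi)\le H(V)+\E_V\log\E_{\Xi'}e^{h(V,\Xi')}$, where $\Xi'$ is an independent copy of $\Xi$. Let $C_0$ be the constant in \eqref{eq:subg}. For the first bound take $h=\E[\Xi|V]\cdot\Xi/(2C_0)$. For the second take $h=\Xi^{\mathsf T}Q\Xi/(8C_0)$. For fixed $Q$ and a standard Gaussian vector $g$,
\[
\E e^{\Xi^{\mathsf T}Q\Xi/(8C_0)}=\E e^{g\cdot Q^{1/2}\Xi/(2\sqrt{C_0})}\le\E e^{g^{\mathsf T}Qg/4}\le e^{\tr Q}.
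\]
The bounds \eqref{eq:DV} also apply to $\Phi$.

\textbf{Revealing one letter at a time.} Call a hint \emph{basic} if it is a function of $(\bS,A,\Xi)$ and includes $A$. Let $\delta<1/10$ and $n_0=\lceil2\delta n\rceil$. Order the positions uniformly at random, independently of everything else. Let $O_k$ consist of the set of the first $k$ positions and the letters $Z_l$ in those positions. With probability $1-o(1)$, at most $n_0$ letters of $\bU_\delta$ are unerased. So Lemma~\ref{lem:commute}(a) gives
\begin{equation}\label{eq:xi}
\xi(\delta)\le\sup_{W\text{ basic}}\big\|\E[F|W,O_{n_0}]\big\|^2 .
\end{equation}

Let $k$ be uniform on $[0:n_0-1]$ and independent of everything else, and put $V=(W,O_k)$. Then $H(V)\le h_\delta n+o(n)$, where $h_\delta=h_2(2\delta)+2\delta\log|\mathcal Z|$ and $h_2$ is the binary entropy. Let $e_l$ be the indicator vector of $Z_l$, let $e$ stack the $e_l$ over the unrevealed positions, and let $\Gamma=\Cov(F,e|V)$.

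For an unrevealed $l$, the letter $Z_l$ is conditionally independent of $(F,V)$ given $S_l$. Hence $\Pr(Z_l=z|V)\ge\min\gamma>0$. Revealing $Z_l$ raises the conditional mean of $|\E[F|\cdot]|^2$ by
\[
\sum_z\frac{|\Cov(F,\mathbf 1\{Z_l=z\}|V)|^2}{\Pr(Z_l=z|V)}\le C\|\Cov(F,e_l|V)\|_{\HS}^2 .
\]
Average over the next position and sum over the $n_0$ steps. Since $\|\E[F|W]\|=0$,
\begin{equation}\label{eq:energy}
\big\|\E[F|W,O_{n_0}]\big\|^2\le C\delta\lim_n\frac1n\E\|\Gamma\|_{\HS}^2 .
\end{equation}
The left side does not decrease when $W$ is enlarged. It therefore suffices to enlarge any given basic hint to one for which the limit in \eqref{eq:energy} is at most a fixed function of $\delta$ that tends to zero.

\textbf{Splitting the covariance.} Let $\Sigma=\Cov(F|V)$. Let $\Delta$ be $\Cov(e|V)$ with its diagonal blocks $\Cov(e_l|V)\preceq I$ replaced by zero. If $(s_j,a_j,b_j)$ are the singular triples of $\Gamma$, the Cauchy--Schwarz inequality gives $s_j^2\le(a_j^{\mathsf T}\Sigma a_j)(1+b_j^{\mathsf T}\Delta b_j)$. Use this when $s_j>1$, and use $s_j^2\le s_j$ otherwise. With $Q=\sum_{s_j>1}a_ja_j^{\mathsf T}$, we get
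\begin{equation}\label{eq:three}
\|\Gamma\|_{\HS}^2\le\|\Gamma\|_*+\tr(Q\Sigma)+\|\Sigma\|_{\HS}\|\Delta\|_{\HS},\qquad\tr Q\le\|\Gamma\|_* .
\end{equation}

\textbf{The first two terms of \eqref{eq:three}.} Let $\lambda(u)$ be the supremum of $\langle F,B\Phi\rangle$ over random matrices, on any enlargement, with $\|B\|_{\mathrm{op}}\le1$ and $\lim H(B)/n\le u$. Since $F$ is higher-order, the diagonal principle gives $\lambda(u)\to0$ as $u\to0$.

For unrevealed $l$ we have $\Cov(F,e_l|V)=\Cov(F,\gamma(\cdot|S_l)|V)$, and $\gamma(\cdot|s)$ is a fixed affine function of $(\phi_i(s))_i$. Hence
\[
\|\Gamma\|_*\le C\|\Cov(F,\Phi|V)\|_*\le C\big\|\E[F\Phi^{\mathsf T}|V]\big\|_*+C\sqrt n\,\big|\E[\Phi|V]\big| .
\]
The nuclear norm on the right equals $\E[F^{\mathsf T}B\Phi|V]$ for some function $B$ of $V$ with $\|B\|_{\mathrm{op}}\le1$. Also $\E\tr(Q\Sigma)\le\E[\Xi^{\mathsf T}A^{\mathsf T}QA\Xi]\le C(\E\|\Gamma\|_*+H(V))$ by \eqref{eq:DV}. Using \eqref{eq:DV} for $\Phi$ as well, we obtain, for every basic hint,
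\begin{equation}\label{eq:two}
\lim_n\frac1n\E\big[\|\Gamma\|_*+\tr(Q\Sigma)\big]\le C\big(\lambda(h_\delta)+\sqrt{h_\delta}+h_\delta\big).
\end{equation}

\textbf{The last term of \eqref{eq:three}.} Let $c_j$ be $H(Z_1)$ minus the entropy of the $(j+1)$st revealed letter, given its position and $(W,O_j)$. Then $c_j\ge0$ and $\sum_{j<n}c_j=I(Z^n;W)\le H(W)$. By symmetry, $c_{j+1}-c_j$ is the mutual information between two distinct unrevealed letters given $(W,O_j)$, averaged over their positions. So $c_j$ is nondecreasing, and $c_{n_0}\le H(W)/(n-n_0)$. By Pinsker's inequality, the squared Hilbert--Schmidt norm of each block of $\Delta$ is at most twice the corresponding mutual information. Therefore
\begin{equation}\label{eq:Delta}
\E\|\Delta\|_{\HS}^2\le\frac{2n^2}{n_0}\sum_{j<n_0}(c_{j+1}-c_j)\le\frac{CH(W)}\delta .
\end{equation}

We now choose the hint. The quantity $\mathcal E(W)=\|\E[\Xi|W,O_k]\|^2$ is bounded and does not decrease when $W$ is enlarged. Enlarge the given hint to a basic hint $W_0$ for which $\mathcal E(W_0)$ is within $\delta^2$ of the supremum over basic hints. Let $L=\lceil H(W_0)\rceil+1=o(n)$.

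Appending any $L$ or fewer coordinates of $\Xi$ to $W_0$ gives a basic hint of entropy at most $CL$. It therefore raises $\E|\E[\Xi|V]|^2$ by at most $(\delta^2+o(1))n$. This bound is uniform in the coordinates, as we may take the best choice for each $n$. On the other hand, the coordinates are bounded, so linear regression shows that appending $\Xi_j$ raises this quantity by at least $\E|\Cov(\Xi,\Xi_j|V)|^2/C$. A uniformly random coordinate thus raises it by at least $\E\|\Cov(\Xi|V)\|_{\HS}^2/(Cn)$ on average.

Append $L$ independent random coordinates in turn. At some step, for some fixed choice of the earlier coordinates, the current hint $W$ satisfies
\[
\E\|\Cov(\Xi|V)\|_{\HS}^2\le C(\delta^2+o(1))\frac{n^2}L,\qquad H(W)\le CL .
\]
Since $\Sigma=A\Cov(\Xi|V)A^{\mathsf T}$, \eqref{eq:Delta} and the Cauchy--Schwarz inequality give $\lim_n\frac1n\E[\|\Sigma\|_{\HS}\|\Delta\|_{\HS}]\le C\sqrt\delta$ for this $W$. Combining this with \eqref{eq:xi}--\eqref{eq:two},
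\[
\xi(\delta)\le C\delta\big(\lambda(h_\delta)+\sqrt{h_\delta}+h_\delta+\sqrt\delta\big).
\]
The factor in parentheses tends to zero with $\delta$, which proves Lemma~\ref{lem:first}.

\section{Proof of Lemma~\ref{lem:dilute}}\label{app:dilute}
We use a second-moment soft covering argument in the tradition of~\cite{Wyner,Cuff}, with correlated codebooks. The empirical correlation of the source fluctuates on the scale $n^{-1/2}$, and the processors cannot correct for this. We design the codebooks so that the output is insensitive to these fluctuations to first order.

For $s,s'\in\{-1,1\}^n$, write $u(s,s')=s\cdot s'/n$. For $k=3,4$, let $H_k(s)=n^{-k/2}\sum g_{i_1\dots i_k}s_{i_1}\cdots s_{i_k}$, with independent standard Gaussian coefficients. Then $H_3$ and $H_4$ are independent, and $H_k$ has covariance $u(s,s')^k$. Choose $\alpha,\beta>0$ with $\alpha^2+\beta^2=1$ and $\alpha/\beta=4\rho/3$, so that $\beta\ge3/5$. Put
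\[
G=(H_3+H_4)/\sqrt2,\qquad G'=\alpha H_3-\beta H_4 .
\]
Both fields have unit variance. Any covariance between their values at two points with overlap $u$ is at most $|u|^3$ in absolute value. Moreover $\E[G(s)G'(t)]=\zeta(u(s,t))$, where $\zeta(u)=(\alpha u^3-\beta u^4)/\sqrt2$ satisfies
\[
\zeta'(\rho)=0,\qquad\zeta(\rho)=\frac{\beta\rho^4}{3\sqrt2}\ge\frac{\rho^4}{5\sqrt2}.
\]

Draw $m=Kn$ independent copies $(G_j,G'_j)$. On inputs $s$ and $t$, the processors output conditionally independent signs $X_j$ and $Y_j$ with means $\epsilon\sin G_j(s)$ and $\epsilon\sin G'_j(t)$. Let $P_j(x,y|s,t)$ be the law of $(X_j,Y_j)$. Its average over the fields is $\DSBS(\omega(u(s,t)))$, where $\omega(u)=\epsilon^2e^{-1}\sinh\zeta(u)$. Choose $\epsilon$ so that $\omega(\rho)=\omega$. Then $\epsilon^2\le20\omega/\rho^4$, and so $K\epsilon^2\le1/150$.

Let $\mathcal T$ be the event $|u(S^n,T^n)-\rho|\le n^{-1/3}$, whose probability tends to one. Since $\zeta'(\rho)=0$, we have $\omega(u)-\omega=O(n^{-2/3})$ on $\mathcal T$. Let $\tilde P$ be the output law given $\mathcal T$ and the fields, and let $w=\DSBS(\omega)$. Let $(s,t)$ and $(s',t')$ be independent draws of the source conditioned on $\mathcal T$. Then
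\[
1+\E\chi^2(\tilde P\|w^{\otimes m})=\E_{s,t,s',t'}[\Omega^m],\qquad
\Omega=\sum_{x,y}\frac{\E[P_1(x,y|s,t)P_1(x,y|s',t')]}{w(x,y)} .
\]

For jointly Gaussian vectors $V,V'$, Gaussian interpolation gives the standard bound
\[
|\Cov(h(V),h'(V'))|\le\sum_{i,j}|\Cov(V_i,V'_j)|\,\|\partial_ih\|_\infty\|\partial_jh'\|_\infty .
\]
The derivatives of $P_1(x,y|s,t)$ in $G_1(s)$ and $G'_1(t)$ are at most $\epsilon/2$ in absolute value, and $w(x,y)\ge1/8$. Let $u_1,\dots,u_4$ be the overlaps between one of $s,t$ and one of $s',t'$. Separating means from covariances gives
\[
0\le\Omega\le1+\frac{(\omega(u(s,t))-\omega)(\omega(u(s',t'))-\omega)}{1-\omega^2}+8\epsilon^2\sum_{i=1}^4|u_i|^3
\le\exp\Big(O(n^{-4/3})+8\epsilon^2\sum_{i=1}^4|u_i|^3\Big).
\]

Without the conditioning on $\mathcal T$, each $u_i$ is distributed as the mean $\bar u$ of $n$ independent uniform signs. By H\"older's inequality and $32K\epsilon^2\le1/4$,
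\[
\E[\Omega^m]\le(1+o(1))\,\E e^{n|\bar u|^3/4}.
\]
The variable $e^{n|\bar u|^3/4}$ tends to one in probability. It is bounded in $L^{3/2}$, because $\E e^{3n\bar u^2/8}\le2$. So its mean tends to one, and $\E\chi^2(\tilde P\|w^{\otimes m})\to0$.

For each $n$, fix fields for which $\chi^2$ is at most its mean. The actual output law is within $\Pr(\mathcal T^c)$ of $\tilde P$ in total variation, so its distance from $w^{\otimes m}$ tends to zero.

\end{document}
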